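\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\pD}{{}^{p}\!D}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
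\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A Lefschetz theorem for moduli of quadratic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider vector bundles of rank $n\geq2$ on a compact Riemann surface of genus $g\geq2$, equipped with a line bundle valued quadratic form whose discriminant has degree $\delta>0$. We prove that, for every admissible value of the stability parameter, the forgetful map from the stack of semistable pairs to the stack of all vector bundles is $\min\{\delta,2(n-1)(g-1)+1\}$-connected. This includes the range in which the moduli spaces are reducible. In rank two the bound is optimal for all $\delta$ and $g$. As an application, we compute the fundamental group of the moduli spaces for all $\delta\geq2$.
\end{abstract}

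\maketitle

\section{Introduction}

Fix a compact Riemann surface $X$ of genus $g\geq2$ and a line bundle $U$ on $X$ of degree $d_U$. A \emph{quadratic pair} of type $(n,d)$ is a vector bundle $V$ of rank $n$ and degree $d$ together with a section $\gamma$ of $S^2V^*\otimes U$. Such pairs, also called quadric bundles, appear as minima of the Hitchin function on moduli spaces of $\mathrm{Sp}(2n,\mathbb R)$-Higgs bundles. Their semistability depends on a real number $\alpha\leq d/n$. We write $\fN_\alpha(n,d)$ for the stack of $\alpha$-semistable pairs with $\gamma\neq0$, and $\cN_\alpha(n,d)$ for the moduli space of G\'omez--Sols \cite{GS} and Schmitt \cite{Sch}. The basic invariant is the degree of the discriminant,
\[
\delta=nd_U-2d .
\]
For $\delta<0$ there are no semistable pairs, and $\delta=0$ is the case of twisted orthogonal bundles \cite{O2}. We assume $\delta>0$.

Gothen and Oliveira \cite{GO} proved that $\cN_\alpha(2,d)$ is connected for all $\alpha\leq d/2$ when $d_U-d>g-1$, that is, when $\delta>2g-2$. We show that this is the first instance of a Lefschetz theorem, which holds in every rank and needs no further condition on $\delta$. Let $\Bun(n,d)$ be the stack of all vector bundles of type $(n,d)$. By \cite{AB}, it has the homotopy type of the classifying space of the gauge group. Our main result (Theorem~\ref{thm:main}) is the following.

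\begin{theorem*}
Let $n\geq2$, $\delta>0$ and $\alpha\leq d/n$, and put
\[
k=\min\{\delta,\;2(n-1)(g-1)+1\}.
\]
Then the forgetful map $\fN_\alpha(n,d)\to\Bun(n,d)$ is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.
\end{theorem*}

Thus, below degree $k$, the homotopy groups and the integral cohomology of the stack are those of $\Bun(n,d)$, and no wall-crossing affects them. For the moduli spaces themselves we obtain the next statement (Corollary~\ref{cor:pi1}).

\begin{theorem*}
If $n\geq2$, $\delta\geq2$ and $\alpha<d/n$, then the determinant induces an isomorphism $\pi_1\cN_\alpha(n,d)\cong\pi_1\Pic^d(X)\cong\Z^{2g}$.
\end{theorem*}

In rank two this covers every $d<d_U$. It can fail for $\delta=1$. The number $k$ is the best bound depending only on $(n,g,\delta)$ whenever $\delta\leq2g-2$ or $\delta>2(n-1)(g-1)$, hence always in rank two (Proposition~\ref{prop:sharp}). For $n\geq3$ and the remaining values of $\delta$, we do not determine the best bound.

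Let us compare this with earlier work. In rank two, connectedness is also known below the first critical value \cite{GO} and for the pairs arising from $\mathrm{Sp}(4,\mathbb R)$ \cite{GM,O3}. Irreducibility for large $\delta$ is proved in \cite{GS}. The closest result on higher connectivity is due to Oliveira \cite{O1}: for $n=2$, $\delta>4g-4$ and $\alpha<d/2$, the smooth locus of the fixed determinant moduli space is simply connected, provided that $g\geq3$ or $d$ is odd. For holomorphic triples and chains, homotopy groups and irreducibility are studied in \cite{BGG2,BGGH}, for parameters at least $2g-2$. The model for our statement is the comparison of stable bundles with the gauge group in \cite{AB,DU}.

Codimension estimates of the kind used in those papers cannot suffice here. The strata on which $\gamma$ has generic corank one have virtual codimension $\delta+1-g$, so for $\delta<g$ they are at least as large as the non-degenerate locus. We prove that the degenerate strata are nevertheless invisible to cohomology below degree $\delta$ (Theorem~\ref{thm:degenerate}). The missing $g$ is supplied by twisting $\ker\gamma$ by the Jacobian and using the ampleness of dual Picard bundles, an idea which we take from Fulton and Lazarsfeld \cite{FL}. Our normal cones generalize the varieties $q^2+\eta|_D=0$ that describe the flip loci in \cite{GO}. The sheaves attached to them are hyperbolic localizations in the sense of \cite{Br}, and we iterate them as in the construction of complete quadrics.

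Section~\ref{sec:pairs} collects preliminaries, and Section~\ref{sec:rank} describes the stack of pairs along its rank strata. Section~\ref{sec:regular} proves the vanishing theorems without any stability condition, and Section~\ref{sec:unstable} shows that they survive the removal of the unstable pairs. The main theorem is proved in Section~\ref{sec:main}. Its consequences and its sharpness are the subject of Section~\ref{sec:app}.

\section{Quadratic pairs}\label{sec:pairs}

\subsection{Quadratic pairs and their stability}
Throughout, $\delta>0$ and $\alpha\leq d/n$. For a coherent sheaf $E$ put
\[
\delta(E)=d_U\rk E-2\deg E,\qquad \theta(E)=\deg E-\alpha\rk E .
\]
Let $\fQ$ be the stack of all quadratic pairs of type $(n,d)$, the zero form included. Scaling $\gamma$ shows that $\fQ\to\Bun(n,d)$ is a homotopy equivalence. We call a pair \emph{regular} if it is generically non-degenerate, and write $\fQ^\circ$ for the open substack of regular pairs. If $(Q,\gamma_Q)$ is regular, then $\coker\gamma_Q$ has length $\delta(Q)\geq0$. When several types occur, we indicate the rank by a subscript, as in $\fQ_r^\circ$ and $\Bun_s$, the degree being fixed but omitted.

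\begin{definition}[cf.\ \cite{GO,O2}]
A pair with $\gamma\neq0$ is \emph{$\alpha$-semistable} if
\begin{equation}\label{eq:ss}
\theta(A)+\theta(A')\leq\theta(V)
\end{equation}
for all subbundles $0\subseteq A\subseteq A'\subseteq V$ with $\gamma(A,A')=0$.
\end{definition}

We abbreviate $\fN=\fN_\alpha(n,d)$ and $\fN^\circ=\fN\cap\fQ^\circ$. For a regular pair, $\gamma(A,A')=0$ forces $\rk A+\rk A'\leq n$. Since $\theta(V)\geq0$, \emph{a regular pair whose bundle $V$ is semistable lies in $\fN^\circ$.}

The second part of the next lemma is a variant of an estimate in \cite[\S4]{BGG1}.

\begin{lemma}\label{lem:HN}
A pair which violates \eqref{eq:ss} does so for a canonical flag $A\subseteq A'$ with the following properties.
\begin{enumerate}
\item Each of $A$ and $A'$ is zero or has $\theta>0$.
\item Let $\mathfrak h\subseteq\End V$ be a sheaf of infinitesimal isometries of $\gamma$, and let $I$ be the saturation of its image in $\Hom(A,V/A)\oplus\Hom(A',V/A')$. If $I\neq0$, then $\deg I<0$.
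\end{enumerate}
\end{lemma}

\begin{proof}
For a holomorphic triple $E_2\to E_1$, put $\Theta=\theta(E_2)-\theta(E_1^*\otimes U)$. Up to an additive constant, $\Theta/(\rk E_1+\rk E_2)$ is the usual slope of triples for the parameter $d_U-2\alpha>0$. The saturated subtriples of $T=(V\to V^*\otimes U)$ are the triples $A\to(V/A')^*\otimes U$ with $\gamma(A,A')=0$, and they have $\Theta=\theta(A)+\theta(A')-\theta(V)$.

Let $T'$, given by $(A,A')$, be the part of positive slope of the Harder--Narasimhan filtration of $T$. It is the smallest subtriple maximizing $\Theta$. Since $(A',A)$ is also a maximizer, $A\subseteq A'$. If $A=0$, then $\theta(A')>\theta(V)\geq0$. Otherwise, comparison with $(0,A')$ and with $(A,A)$ gives $0<\theta(A)\leq\theta(A')$.

An infinitesimal isometry $\psi$ defines a local endomorphism $(\psi,-\psi^t)$ of $T$. Hence $I$ is a sheaf of local morphisms $T'\to T/T'$. If $\deg I\geq0$, take a stable subbundle $I_0\subseteq I$ of non-negative degree. By the Hitchin--Kobayashi correspondence \cite{BG}, the tensor product of a stable bundle and a stable triple is polystable. So all Harder--Narasimhan slopes of $I_0\otimes T'$ are positive, whereas none of those of $T/T'$ is. The map $I_0\otimes T'\to T/T'$ must vanish, which is absurd.
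\end{proof}

\subsection{Deformation theory}\label{sec:def}
Our moduli problems are governed by two-term complexes $\mathfrak a\to\mathfrak w$ of sheaves on $X$ \cite{BR}. For $\fQ$, this is $\End V\to S^2V^*\otimes U$. Suppose that the map is generically onto. Then $\mathbb H^2=0$, so the stack is smooth of dimension $\chi(\mathfrak w)-\chi(\mathfrak a)$. Moreover, $\mathbb H^1\to H^0(\coker)$ is onto, so local first order deformations at finitely many points of $X$ are induced by global ones.

In particular, $\fQ^\circ$ is smooth, its general point has reduced discriminant divisor, and the locus where $\gamma$ has corank at least two somewhere on $X$ has codimension at least two.

We also use that the stack of extensions of one flat family of coherent sheaves on $X$ by another is a vector bundle stack. It is therefore smooth over the base, with contractible fibres.

\subsection{Topological conventions}\label{sec:top}
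Stacks carry the classical topology and the associated homotopy type \cite{No}. Local statements are read in smooth charts. Dimensions are complex, functors are derived, and $\cL$ denotes an arbitrary local system of abelian groups, or any pullback of it. We write $K\geq m$ if the complex $K$ has no cohomology in degrees below $m$.

A map is \emph{homologically $m$-connected} if its relative cohomology (equivalently, homology) vanishes in degrees $\leq m$ for all $\cL$ on the target. For $m=1$, this is the same as being $1$-connected. For $m\geq2$, it implies that the kernel on $\pi_1$ is perfect. If in addition the source has solvable fundamental group, this kernel is trivial, and the map is $m$-connected by the Hurewicz theorem.

We need the following properties of the perverse $t$-structure on weakly constructible complexes \cite[\S\S2--3]{MS}.
\begin{itemize}
\item[(P1)] If $Y$ is locally cut out by $c$ equations in a manifold of dimension $m+c$, then every local system on $Y$ lies in $\pD^{\geq m}$.
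\item[(P2)] The functors $i^!$, for $i$ a locally closed embedding, and $f_!$, for $f$ an affine morphism, preserve $\pD^{\geq m}$.
\item[(P3)] If $K\in\pD^{\geq m}(Y)$, then $K\geq m-\dim Y$.
\end{itemize}
By \emph{d\'evissage} we mean the following. Suppose that $Y$ has a locally finite stratification, well ordered so that initial unions are open. If $R\Gamma(Y_j,i_j^!K)\geq m$ for all strata $Y_j$, then $R\Gamma(Y,K)\geq m$.

\section{The rank stratification}\label{sec:rank}

\subsection{The strata and their normal cones}
For $(V,\gamma)\in\fQ$, let $N=\ker\gamma$. The quotient $Q=V/N$ is a regular pair. Fixing $s=\rk N$ and $\delta(Q)$ defines a locally closed \emph{rank stratum} $R\subseteq\fQ$. With $r=n-s$, it is the stack of extensions of $Q$ by $N$ over
\[
Z=\fQ_r^\circ\times\Bun_s .
\]
We order the strata lexicographically by $(s,\delta(Q))$, so that initial unions are open.

Let $C$ be the stack of pairs $(W,\gamma_W)\in\fQ$ with a subbundle $Q\subseteq W$ of the above rank and degree on which $\gamma_W$ is regular. Setting $N=W/Q$ gives a map $\pi\colon C\to Z$. It has a section $z$, given by $Q\oplus(N,0)$.

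\begin{lemma}\label{lem:cone}
Let $D$ be the divisor of $\det\gamma_Q$. The fibre of $\pi$ over $(Q,N)$ is the affine scheme of all
\[
q\in H^0(N^*\otimes\coker\gamma_Q),\qquad \beta\in H^0(S^2N^*\otimes U(D))
\]
such that $\beta+q^t\gamma_Q^{-1}q$ has no poles. The same description holds in families.
\end{lemma}

\begin{proof}
In a local splitting $W=Q\oplus N$, write $\gamma_W=\left(\begin{smallmatrix}\gamma_Q&\tilde q\\ \tilde q^t&c\end{smallmatrix}\right)$. Changing the splitting by $\psi\colon N\to Q$ adds $\gamma_Q\psi$ to $\tilde q$ and preserves $\beta=c-\tilde q^t\gamma_Q^{-1}\tilde q$. So the class $q$ of $\tilde q$ and the form $\beta$ classify these extensions locally on $X$. As $\gamma_Q$ is injective, there are no automorphisms, and the local objects glue uniquely.
\end{proof}

Locally on $Z$, choose a reduced divisor $D'$ of large degree, disjoint from $D$, and allow $\beta$ to have simple poles along $D'$. The resulting space $C(D')$ is an affine bundle over the vector bundle of all $q$. In it, $C$ is cut out by the $\binom{s+1}2\deg D'$ components of the residues of $\beta$. The relative dimension of $C(D')$ minus the number of these equations is
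\[
v=v(Q,N)=s\,\delta(Q)+\chi(S^2N^*\otimes U)=s\,\delta(Q)+\tfrac{s+1}2\bigl(\delta(N)-s(g-1)\bigr).
\]
Since $\delta(Q)\geq0$, for $s\geq1$ we have
\begin{equation}\label{eq:v}
2v\geq(s+1)\bigl(\delta(Q)+\delta(N)-s(g-1)\bigr).
\end{equation}
The action $(q,\beta)\mapsto(\lambda q,\lambda^2\beta)$ contracts $C$ onto $Z$. We may therefore define
\[
F=\pi_!\Z\cong z^!\Z ,
\]
and this isomorphism persists after any base change. We use the letter $F$ for every stratum, and for all pullbacks.

\subsection{Regluing}
Consider a family $(V,\gamma)$ over an analytic germ $Y$. Let $\omega_1,\dots,\omega_m$ be sections of $\Lambda^2V\otimes U^{-1}$ over the product of $Y$ with a punctured disc in $X$. The automorphism $\exp(\sum t_i\omega_i\gamma)$ preserves $\gamma$ and is the identity on $\ker\gamma$. Using it to reglue $V$ along the punctured disc gives a family over $Y\times\C^m$ whose rank stratum does not depend on $t$. We call this a \emph{regluing}.

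\begin{definition}
A map $f\colon Y\to\fQ$ is \emph{transverse}, of relative dimension $e\in\Z$, if at each point of $Y$ some finite succession of regluings extends $f$ to a smooth map of germs $Y\times\C^m\to\fQ$ of relative dimension $e+m$.
\end{definition}

The preimage of a stratum $R$ under such a map has dimension $\dim R+e$, and the preimage of $\fQ^\circ$ is smooth. Precomposing with a smooth map preserves transversality.

\begin{lemma}\label{lem:transverse}
Let $B\to\fQ_r^\circ$, $b\mapsto Q_b$, be transverse of relative dimension $e$. Let $\overline C_B$ be the stack of points $b\in B$, pairs $W\in\fQ$ and isometric injections of sheaves $Q_b\to W$. Then $\overline C_B\to\fQ$ is transverse of relative dimension $e+\chi(Q^*\otimes W/Q)$.
\end{lemma}

\begin{proof}
Through $\Lambda^2Q\to\Lambda^2W$, a regluing of $Q$ induces one of $W$. This identifies $\overline C_B\times\C^m$ with $\overline C_{B\times\C^m}$, the inverse being the opposite regluing. So we may assume that $B\to\fQ_r^\circ$ is smooth, and then that $B=\fQ_r^\circ$.

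Now $\overline C_B$ is open in a relative Quot scheme over $\fQ$. A germ $Y_0$ of it is thus the zero scheme of a map
\[
o\colon M\to H^1(Q^*\otimes W/Q)\cong\C^m,
\]
where $M$ is smooth over $\fQ$ of relative dimension $\chi(Q^*\otimes W/Q)+m$, and $do$ is the obstruction to deforming the subsheaf $Q$.

Since $Q$ is regular, $\omega\mapsto\omega\gamma$ induces a generically surjective map $\Lambda^2W\otimes U^{-1}\to Q^*\otimes W/Q$. So we can choose principal parts $\omega_1,\dots,\omega_m$ at a general point of $X$ which give a basis of this $H^1$. The regluing lifts to a map $u\colon Y_0\times\C^m\to M$ extending the inclusion, and the functions $u^*o_i$ generate the ideal $(t)$. In the sequence of graded rings
\[
\mathcal O_{Y_0}[o_1,\dots,o_m]\twoheadrightarrow\operatorname{gr}_{(o)}\mathcal O_M\longrightarrow\mathcal O_{Y_0}[t_1,\dots,t_m],
\]
the composite is bijective, hence so is the second map. Therefore $u$ is an isomorphism of germs.
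\end{proof}

\begin{proposition}\label{prop:local}
Let $f\colon Y\to\fQ$ be transverse, let $R$ be a rank stratum, and let $i\colon f^{-1}(R)\to Y$ be the inclusion. Then $i^!\Z$ is the pullback of $F$ along $f^{-1}(R)\to R\to Z$.
\end{proposition}

\begin{proof}
Write $i_R\colon R\to\fQ$. The preimage of $R$ in $Y\times\C^m$ is $f^{-1}(R)\times\C^m$. By smooth base change, the natural map $f^*i_R^!\Z\to i^!\Z$ is thus an isomorphism. This applies to $C\to\fQ$ by Lemma~\ref{lem:transverse}, and there the preimage of $R$ is $z(Z)$. Hence $i_R^!\Z$ restricts to $F$ on the section of split extensions $Z\to R$.

A regluing of a smooth chart of $\fQ$ lifts to a family of local automorphisms of that chart which preserve $R$. For $\omega$ in $(N\wedge V)\otimes U^{-1}$, the maps $\omega\gamma$ generically span $\Hom(Q,N)$. So these automorphisms produce all the directions $H^1(Q^*\otimes N)$ tangent to the fibres of $R\to Z$. It follows that $i_R^!\Z$ is locally constant along these fibres (cf.\ \cite[Proposition~5.4.5]{KS}). As the fibres are contractible, $i_R^!\Z$ is the pullback of $F$.
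\end{proof}

\subsection{Iterated normal cones}
The cone $C$ has rank strata of its own. The following notion lets us treat them all at once.

\begin{definition}
A \emph{base} is a smooth algebraic stack $B$ with a transverse map $b\mapsto Q_b$ to some $\fQ_r^\circ$, $r\geq0$, and a flat family $P_b$ of coherent sheaves on $X$. Classically open subsets of bases also count as bases.
\end{definition}

Given a base and a type for $N$, of rank $s$, let $S_B$ be the stack of points $b\in B$ and extensions
\[
0\to N\to V\to P_b\to0
\]
with $V$ locally free. It is smooth over $B\times\Bun_s$. We put $\delta=\delta(Q)+\delta(N)$ and $C_B=S_B\times_ZC$. A point of $C_B$ carries two bundles, $V$ and $W$, and we stratify $C_B$ by the rank stratum of $W$. The open stratum, where $W$ is regular, is denoted by $C_B^\circ$.

There are two basic examples. If $B=\fQ_r^\circ$ and $P=Q$, then $S_B=R$. If $B$ is a point and $P=Q=0$, then $S_B=\Bun_n$ and $C_B=\fQ$.

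\begin{lemma}\label{lem:successor}
Each stratum of $C_B$ has the form $S_{B'}$ for a base $B'$, with the same $\delta$ and the same bundle $V$. Its inclusion $i$ in $C_B$ satisfies $i^!\Z=F$. Except for the zero section, the strata have smaller $(s,\delta(Q))$ than $S_B$.
\end{lemma}

We call these bases $B'$ the \emph{successors} of $B$.

\begin{proof}
Put $N'=\ker\gamma_W$, $Q'=W/N'$ and $P'=V/N'$. Then $Q\subseteq Q'$, $N'\subseteq N$ and $N/N'=Q'/Q$. Let $B'$ classify $b\in B$, an isometric injection of $Q_b$ in a regular pair $Q'$, and an extension
\[
0\to Q'/Q_b\to P'\to P_b\to0 .
\]
This is a base by Lemma~\ref{lem:transverse}. From a point of $S_{B'}$ we recover $N=\ker(V\to P_b)$ and $W=N\times_{Q'/Q}Q'$, so the stratum is $S_{B'}$. The map $C_B\to\overline C_B$ is smooth, so Proposition~\ref{prop:local} applies to $C_B\to\fQ$. The last assertion follows from $Q\subseteq Q'$.
\end{proof}

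Let $G$ be the complex on $S_B$ defined by the triangle $G\to\Z\to\pi^\circ_*\Z$, where $\pi^\circ\colon C_B^\circ\to S_B$. It is pulled back from $B\times\Bun_s$. If $S'\subseteq S_B$ is open, with preimage $C'\subseteq C_B$, then $R\Gamma(S',G\otimes\cL)$ is the cohomology of the pair $(C',C'\cap C_B^\circ)$. We get a triangle
\begin{equation}\label{eq:triangle}
R\Gamma(S',F\otimes\cL)\to R\Gamma(S',G\otimes\cL)\to R\Gamma(C'\setminus S',\,C'\cap C_B^\circ;\cL).
\end{equation}
By Lemma~\ref{lem:successor}, the third term has a d\'evissage by the complexes $R\Gamma(S_{B'}\cap C',F\otimes\cL)$. Here $S_{B'}$ runs over the strata other than $C_B^\circ$ and the zero section.

\section{The stack of regular pairs}\label{sec:regular}

\subsection{Twisting the kernel}
Let $J$ be the Jacobian of $X$, with a Poincar\'e bundle normalized at a point of $X$.

\begin{lemma}\label{lem:Jac}
Let $(Q_t,N_t)$ be any family in $Z$ over a smooth variety $T$, with $s\geq1$. Pull $F$ back to $T\times J$ by $(t,\xi)\mapsto(Q_t,N_t\otimes\xi)$. For every $\cL$ on $J$,
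\[
\pr_{T*}(F\otimes\cL)\in\pD^{\geq\dim T+v+g}.
\]
\end{lemma}

\begin{proof}
Put $m=\dim T+v+g$. We work locally on $T$, pull the cones back to $T\times J$, and write $f$ for their projections to $T$. Since $J$ is compact, the complex in question is $f_!\cL_C$. Imposing the residue equations $\ell_1,\ell_2,\dots$ one at a time gives
\[
C(D')=C_0\supseteq C_1\supseteq\dots\supseteq C_p=C .
\]
The complex $f_!\cL_{C_0}$ has locally constant cohomology, which starts in degree twice the rank of the affine bundle $C_0$. So it lies in $\pD^{\geq m}$ when $\deg D'$ is large.

Let $\mathbb V$ be the vector bundle with fibres $H^0(S^2N_t^*\otimes\xi^{-2}\otimes U(D+D'))$. Embed $S^2N_t^*\otimes U(D+D')$ in a sum of line bundles of large degree. This shows that $\mathbb V|_{t\times J}$ is a subbundle of a sum of Picard bundles pulled back by isogenies. Hence its dual is ample \cite{FL}, \cite[Chapter~VII, \S2]{ACGH}.

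Each $\ell_j$ is a linear form on $\mathbb V$ with values in a line bundle which is numerically trivial on $J$. It is thus a section of a relatively ample line bundle on $\mathbb P(\mathbb V)\to T$. Consequently, $\{\ell_j\neq0\}\subset\mathbb V$ is affine over $T$, and so is $C_{j-1}\setminus C_j$. At most $p-1$ equations cut the latter out, so (P1) and (P2) give
\[
f_!\cL_{C_{j-1}\setminus C_j}\in\pD^{\geq m+1}.
\]
The excision triangles now give $f_!\cL_{C_j}\in\pD^{\geq m}$ by induction on $j$.
\end{proof}

For a point of $S_B$, let $\overline N$ be the saturation of $N$ in $V$. Both $\overline N$ and the local freeness of $V$ depend only on the restriction of the extension to the torsion subsheaf $P^{\mathrm{tor}}$. Stratify $B$ so that $P^{\mathrm{tor}}$ and $P/P^{\mathrm{tor}}$ are flat on each stratum. Over a stratum, $S_B$ maps with contractible fibres onto an open subset $\mathcal E$ of the vector bundle with fibres $\Ext^1(P^{\mathrm{tor}},N)$. The set $\mathcal E$ involves only the restriction of $N$ to small discs around the support of $P^{\mathrm{tor}}$.

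\begin{proposition}\label{prop:invariant}
Let $s\geq1$, and let $Y\subseteq S_B$ be Zariski closed, of codimension at least $c$. Suppose that membership in $Y$ depends only on $\overline N$ modulo twisting by $J$. Then $R\Gamma_Y(S_B,F\otimes\cL)\geq v+g+c$.
\end{proposition}

\begin{proof}
Put $T=B\times\Bun_s$. Let $(\widetilde S,\widetilde Y)$ be the pullback of $(S_B,Y)$ under the twisting map $T\times J\to T$, and let $h\colon\widetilde S\to T\times J$ be the smooth projection. Since $(S_B,Y)$ is a retract of $(\widetilde S,\widetilde Y)$, it suffices to treat the latter. We may replace $T$ by a chart.

We can stratify $T$ by smooth pieces $T_j$ so that, up to contractible fibres, $(\widetilde S,\widetilde Y)$ is a locally trivial fibration of pairs over each $T_j\times J$. Indeed, over $T_j\times\{0\}$ this is generic topological triviality \cite{V}, applied to $\mathcal E$. It spreads along $J$ by trivializing the Poincar\'e bundle near the support of $P^{\mathrm{tor}}$, because the resulting identification replaces $\overline N$ by $\overline N\otimes\xi$.

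Let $c_j$ be the codimension of $T_j$, and let $i$ denote its inclusion. Let $\mathcal M$ be the direct image on $T_j\times J$ of the local cohomology of $\cL|_{h^{-1}(T_j\times J)}$ along $\widetilde Y$. Its cohomology sheaves are locally constant and lie in degrees at least $\max\{0,2(c-c_j)\}\geq c-c_j$. By smooth base change and the K\"unneth formula, $T_j$ contributes $R\Gamma(T_j\times J,i^!F\otimes\mathcal M)$ to the d\'evissage.

Locally on $T_j$, each cohomology sheaf $\cL'$ of $\mathcal M$ comes from $J$. Lemma~\ref{lem:Jac}, (P2) and (P3) give
\[
\pr_*(i^!F\otimes\cL')=i^!\pr_*(F\otimes\cL')\geq v+g+c_j .
\]
Adding the two bounds proves the claim.
\end{proof}

\subsection{The vanishing theorem}
The induction below uses a generic map to a line bundle of large degree, as in the Drinfeld--Laumon compactifications.

\begin{theorem}\label{thm:vanishing}
For every base $B$ and every $s\geq1$,
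\[
R\Gamma(S_B,G\otimes\cL)\geq\delta+1\qquad\text{and}\qquad R\Gamma(S_B,F\otimes\cL)\geq\delta+1 .
\]
In particular, $\fQ^\circ\to\fQ$ is homologically $\delta$-connected.
\end{theorem}

\begin{proof}
If $s=1$, then $v+g=\delta+1$. The assertion for $F$ is Proposition~\ref{prop:invariant} with $Y=S_B$. The assertion for $G$ follows by d\'evissage from Lemma~\ref{lem:successor}.

In general, the assertion for $F$ follows from that for $G$, by \eqref{eq:triangle} and induction on $(s,\delta(Q))$. So it remains to show that $C_B^\circ\to S_B$ is homologically $\delta$-connected for $s\geq2$. We use induction on $s$, for all numerical types at once.

\emph{Step 1: reduction to $P=0$.} Suppose the case $P=0$ known. Applied to open subsets of a chart of $B$, it says that $\pr_{B*}(G\otimes\cL')\geq\delta+1$ for all $\cL'$ on $\Bun_s$. This bound is preserved by $i^!$. Trivializing $N$ near the support of $P^{\mathrm{tor}}$ shows that $\mathcal E$ is locally trivial over $B_j\times\Bun_s$, for a suitable stratification $(B_j)$ of the chart. The d\'evissage of the previous proof then gives the result for arbitrary $P$. From now on, $S_B=B\times\Bun_s$.

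\emph{Step 2: adding a map to a line bundle.} Fix a large integer $l$. Let $M$ be the stack of $(b,N,L,\phi)$, where $L$ is a line bundle of degree $l$ and $\phi\colon N\to L$ has cokernel of length at most $\delta$. Let $M'\subseteq M\times_{S_B}C_B^\circ$ be the open substack on which $Q'=\ker(W\to N\to L)$ is regular.

A homology class of the map $C_B^\circ\to S_B$ is supported over a quasi-compact open subset of $\Bun_s$. Over that subset, and for $l\gg0$, the stacks $M$ and $M'$ are open in vector bundles over $S_B\times\Bun_1$ and $C_B^\circ\times\Bun_1$ respectively.

Their complements have codimension greater than $\delta$. Indeed, having $j$ zeros imposes $j(s-1)$ conditions on $\phi$. Also, $Q'$ fails to be regular exactly when $\gamma_W^{-1}(\phi,\phi)=0$, and evaluating this at $\delta+1$ general points gives independent conditions. Hence every class of degree at most $\delta$ comes from the homology of $M'\to M$ for large $l$. It suffices to prove that $M'\to M$ is homologically $\delta$-connected.

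\emph{Step 3: stratifying by the zeros of $\phi$.} The deformation complexes of $M$ and $M'$ relative to $B$ are generically surjective. For $M'$, this holds because non-isotropic covectors form a single orbit under isometries and rescalings of $L$. So both stacks are smooth.

Let $M_j\subseteq M$ be the stratum where $\coker\phi$ has length $j$, and let $M_j'$ be its preimage. Recording the kernel, image and zeros of $\phi$ exhibits $M_j$ as a stack of extensions over $B\times\Bun_{s-1}\times\Bun_1\times\Sym^jX$. Deformations which are locally trivial on $X$ are tangent to $M_j$. By \S\ref{sec:def}, all local deformations of $\phi$ are realized in $M'$. Thus $M'\to M$ meets $M_j$ transversally. By the Thom isomorphism, it suffices to treat each map $M_j'\to M_j$.

Let $B'$ be the base classifying $b$ and a regular pair $Q'$ containing $Q_b$ as a subbundle of corank $s-1$. Up to homotopy equivalence, $M_j'\to M_j$ is the composite
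\[
M_j'=C_{B'}^\circ\times\Sym^jX\to B'\times\Bun_1\times\Sym^jX\to B\times\Bun_{s-1}\times\Bun_1\times\Sym^jX .
\]
The first map is homologically $\delta$-connected by the case $s=1$. The second is homologically $\delta(Q')$-connected by induction. Finally, $\delta(Q')\geq\delta$ because $l$ is large.
\end{proof}

\subsection{The fundamental group}
We recall Nori's lemma \cite[Lemma~1.5]{N}. Let $f\colon Y\to Y'$ be a morphism of smooth connected varieties with connected general fibre $\Phi$. Suppose that, outside codimension two in $Y'$, every fibre contains a point at which $f$ is smooth. Then $\pi_1\Phi\to\pi_1Y\to\pi_1Y'$ is exact. This extends to finite type morphisms between our stacks: exhaust the target by quotient stacks and approximate their Borel constructions by varieties.

\begin{proposition}\label{prop:solvable}
If $\delta\geq2$, then $\pi_1\fQ^\circ$ is solvable.
\end{proposition}

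\begin{proof}
We show that its derived length is at most $n+1$. Recall that the $\delta$-th symmetric product of a connected surface has abelian fundamental group when $\delta\geq2$. For $n=1$, the stack $\fQ^\circ$ is a $\mu_2$-gerbe over an \'etale cover of $\Sym^\delta X$, which proves the claim.

For $n\geq2$, consider the smooth map $C^\circ\to\fQ_{n-1}^\circ$, where $C^\circ\subseteq C$ is the regular locus, $s=1$ and $\deg N\gg0$. Both stacks are connected by Theorem~\ref{thm:vanishing}. If $Q$ has corank at most one everywhere, the equation of Lemma~\ref{lem:cone} says that $q^2$ is a unit multiple of $(\det\gamma_W)|_D$. It can be solved whenever $\det\gamma_W$ has no zeros on $D$. So the map is onto outside codimension two.

If $D$ is reduced, the fibre is the complement of the zero section in the cone. It is connected by Lemma~\ref{lem:Jac}, with $T$ a point. A dense open subset of it is an \'etale cover of $\Sym^\delta(X\setminus D)$, so its fundamental group is abelian. By Nori's lemma and induction, $\pi_1C^\circ$ has derived length at most $n+1$.

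Now let $\mathcal V\subseteq\fQ^\circ$ be a non-empty quasi-compact open substack. For $\deg N\gg0$, its preimage in $C^\circ$ is dense and open in the vector bundle over $\mathcal V\times\Bun_1$ with fibres $H^0(W^*\otimes N)$. So the image of $\pi_1\mathcal V$ in $\pi_1\fQ^\circ$ lies in that of $\pi_1C^\circ$. These images exhaust $\pi_1\fQ^\circ$.
\end{proof}

\section{The unstable loci}\label{sec:unstable}

\subsection{Unstable kernels}

\begin{lemma}\label{lem:count}
Let $B$ be a base, let $s\geq2$, and put $\kappa=\min\{\delta,2(s-1)(g-1)+1\}$. The locus where $\overline N$ is not semistable has codimension at least $(s-1)(g-1)+1$ in $S_B$. Its codimension $c$ in $C_B^\circ$ satisfies $2c\geq\kappa$, with strict inequality if $s\geq3$.
\end{lemma}

\begin{proof}
Let $\overline N'\subset\overline N$ be a destabilizing subbundle of rank $s'$. Put
\[
N'=N\cap\overline N',\quad N''=N/N',\quad s''=s-s',\quad m_0=s\deg N'-s'\deg N .
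\]
We count dimensions with all numerical invariants fixed. The stack of flags $N'\subset N$ has dimension $\dim\Bun_s-s's''(g-1)-m_0$.

Let $t$ and $t'$ be the lengths of $T=P^{\mathrm{tor}}$ and of its subsheaf $T'=\overline N'/N'$. The extension class maps to zero in $\Ext^1(T',N'')$, which imposes $s''t'$ conditions. As $T'$ is locally generated by $s'$ elements, it moves in $T$ with at most $\dim\Hom(T',T/T')\leq s'(t-t')$ parameters. So the extension classes in question have codimension at least $\max\{0,st'-s't\}$. Put
\[
m=m_0+\max\{0,st'-s't\}.
\]
Then $m\geq m_0$ and $m\geq s\deg\overline N'-s'\deg\overline N\geq1$. The codimension in $S_B$ is at least $s's''(g-1)+m$, which gives the first claim.

On $C_B^\circ$, let $E\subset W$ be the preimage of $N'$, and let $K$ be the kernel of $\gamma_W|_E$. Its rank $a$ is at most $\min\{s',s''\}$. Let $\Xi$ be the stack of regular pairs $W$ with such a subbundle $E$. Its deformation complex maps the endomorphisms preserving $K\subseteq E$ to the forms vanishing on $K\times E$. It is generically surjective by Witt's theorem, so
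\[
\dim\fQ^\circ-\dim\Xi=v(E/K,K)-\chi(E^*\otimes N'').
\]
For the same reason, $\Xi$ is smooth over the rank stratum containing $E$.

Apply Lemma~\ref{lem:transverse} both to $Q_b\subseteq E$ and to $Q_b\subseteq W$. The relative dimensions differ by $\chi(Q^*\otimes N'')$. Hence the dimension of the stack of $(b,Q_b\subseteq E\subset W)$ is smaller than that of the stack of $(b,Q_b\subseteq W)$ by $v(E/K,K)-\chi(N'^*\otimes N'')$. Including the conditions on the extension class, this piece of our locus has codimension
\[
c\geq s's''(g-1)+m+v(E/K,K).
\]
If $a=0$, this gives $c\geq(s-1)(g-1)+1$.

Suppose that $a\geq1$. Since $a+1\leq s$, we have
\[
2m\geq\tfrac{a+1}s\,2m\geq\tfrac{a+1}s\,2m_0=(a+1)\bigl(\tfrac{s'}s\delta(N)-\delta(N')\bigr),
\]
and the first inequality is strict if $s\geq3$. By \eqref{eq:v},
\[
2v(E/K,K)\geq(a+1)\bigl(\delta(Q)+\delta(N')-a(g-1)\bigr).
\]
Using $\delta(Q)\geq0$, and then $\delta\geq\kappa$ and $g-1\geq\kappa/2s$, we obtain
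\begin{align*}
2c&\geq\bigl(2s's''-a(a+1)\bigr)(g-1)+(a+1)s'\delta/s\\
&\geq\frac\kappa s\Bigl(s's''+s'+as'-\tbinom{a+1}2\Bigr)\geq\kappa .\qedhere
\end{align*}
\end{proof}

\subsection{Chains}
A \emph{chain base} is a base obtained from one with $S_B=R$ and $r\geq1$ by repeatedly taking successors. A point of its stack $S_B$ consists of
\begin{itemize}
\item a bundle $V$ of type $(n,d)$ with subsheaves $V=N_0\supseteq N_1\supseteq\dots\supseteq N_j=N$;
\item isometric injections of regular pairs $0=Q_0\subseteq Q_1\subseteq\dots\subseteq Q_j=Q$;
\item isomorphisms $N_{i-1}/N_i\cong Q_i/Q_{i-1}$.
\end{itemize}
The bundle $V$ carries the form $\gamma\neq0$ pulled back from $Q_1$. We write $S_B^\alpha$ for the open substack on which $(V,\gamma)$ is $\alpha$-semistable.

At a general point of $X$, the form on $Q$ is the orthogonal sum of non-degenerate forms on the $Q_i/Q_{i-1}$. The automorphism group of the above data at such a point is therefore the group $H\subseteq\mathrm{GL}_n$ preserving the flag $N_\bullet$ and the forms on the $N_{i-1}/N_i$. It contains the unipotent radical of a parabolic subgroup and a symmetric subgroup of its Levi factor. So it has finitely many orbits on every flag variety. The flag of Lemma~\ref{lem:HN} lies generically on $X$ in one orbit, which we call the \emph{orbit} of the unstable point.

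\begin{lemma}\label{lem:orbit}
For a chain base, the unstable points whose orbit has dimension $p>0$ form a locus of codimension at least $p(g-1)+1$ in $S_B$.
\end{lemma}

\begin{proof}
Let $y$ be a general point of a component $Y$ of this locus, in a smooth chart. Near $y$, the variety $Y$ is smooth, the flags $A\subseteq A'$ form a family, and their orbit is constant. Let $\mathfrak h\subseteq\End V$ be the subbundle which is generically the Lie algebra of $H$, and let $I$ be as in Lemma~\ref{lem:HN}. Then $\rk I=p$ and $\deg I<0$, so $h^1(I)\geq p(g-1)+1$.

Choose a general point $x\in X$, and a vector space of principal parts $\psi$ of $\mathfrak h$ at $x$ which maps isomorphically onto $H^1(I)$. Changing the gluing at $x$ by $1+\epsilon\psi$ deforms the whole chain. This gives a linear map from our vector space to the tangent space of the chart at $y$.

Suppose that the image of $\psi$ is tangent to $Y$, so that the flag deforms too. The deformation of the chain is trivial on $X\setminus x$. There, the deformation of the flag is a section $u$ of $\Hom(A,V/A)\oplus\Hom(A',V/A')$. Since the orbit is constant on $Y$, the section $u$ is generically tangent to it, and so is a section of $I$. Up to sign, its principal part at $x$ is the image of $\psi$. Hence $\psi$ vanishes in $H^1(I)$, and $\psi=0$. Therefore $\codim Y\geq h^1(I)$.
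\end{proof}

\subsection{Removing the degenerate pairs}

\begin{theorem}\label{thm:degenerate}
The inclusion $\fN^\circ\to\fN$ is homologically $(\delta-1)$-connected.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:local} and d\'evissage, it suffices to prove that
\begin{equation}\label{eq:goal}
R\Gamma(S_B^\alpha,F\otimes\cL)\geq\delta
\end{equation}
for every chain base with $s\geq1$ and every $\cL$ on $S_B^\alpha$. We use induction on $(s,\delta(Q))$.

Replace $B$ by the image of $S_B^\alpha$, which is open, and put $Y=S_B\setminus S_B^\alpha$. Let $Y_1\subseteq Y$ be the closed locus where $\overline N$ has a subsheaf with $\theta>0$, and let $Y_2=Y\setminus Y_1$. The number $\theta(\overline N)$ depends only on $b$. It is non-positive, because there is a semistable point over $b$. So $\overline N$ is not semistable on $Y_1$, and in particular $Y_1$ is empty if $s=1$.

Consider the canonical flag of a point of $Y_2$. If each of $A$ and $A'$ were zero or contained $N$, the flag would come from $P_b$. It would then destabilize every point over $b$, which is impossible. So one of them, say $A_*$, is non-zero and has $s'=\rk(A_*\cap N)<s$. By Lemma~\ref{lem:HN}(1), it is not contained in $\overline N$. Hence $\rk A_*\geq s'+1$. The Lie algebra of $H$ contains $\Hom(V,N)$, so the orbit has dimension at least $(s'+1)(s-s')\geq s$. Lemmas~\ref{lem:count} and~\ref{lem:orbit} give
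\begin{equation}\label{eq:codim}
\codim Y_1\geq(s-1)(g-1)+1,\qquad\codim Y_2\geq s(g-1)+1 .
\end{equation}
Thus $Y$ has codimension at least two in the smooth stack $S_B$, and $\cL$ extends to $S_B$.

\emph{Case 1: $s=1$ or $\delta\geq s(g-1)$.} By (P1) and (P2), $F\otimes\cL=z^!\cL$ lies in $\pD^{\geq\dim S_B+v}$. Apply (P2) and (P3) to $Y_2$, and Proposition~\ref{prop:invariant} to $Y_1$. With \eqref{eq:codim} and \eqref{eq:v}, we obtain
\[
R\Gamma_Y(S_B,F\otimes\cL)\geq v+s(g-1)+1\geq\delta+1+\tfrac{s-1}2\bigl(\delta-s(g-1)\bigr)\geq\delta+1 .
\]
Together with Theorem~\ref{thm:vanishing}, this proves \eqref{eq:goal}.

\emph{Case 2: $s\geq2$ and $\delta<s(g-1)$.} By \eqref{eq:codim}, $2\codim Y>\delta$. We claim that the preimage $Y^\circ$ of $Y$ in $C_B^\circ$ satisfies $2\codim Y^\circ\geq\delta$. Over $Y_1$ this is Lemma~\ref{lem:count}, since $\kappa=\delta$.

Over $Y_2$, we regard $C_B^\circ$ as the stack of a chain base, in which $N$ has acquired a generically non-degenerate form. The Lie algebra of its group contains $\Hom(V/N,N)$ and $\mathfrak{so}(N)$. Put $s''=s-s'$, and let $a\leq\min\{s',s''\}$ be the corank of the form on $A_*\cap N$. The orbit of $A_*\cap N$ under $\mathrm{SO}(N)$ has dimension $s's''-\binom{a+1}2$, and $\Hom(V/N,N)$ moves $A_*$ in at least $s''$ further directions. The orbit therefore has dimension at least
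\[
(s'+1)s''-\tbinom{a+1}2\geq\tfrac12(s'+1)s''\geq\tfrac s2 .
\]
The claim follows from Lemma~\ref{lem:orbit}, because $s(g-1)>\delta$.

Both $S_B$ and $C_B^\circ$ are smooth. In the triangle
\[
R\Gamma_Y(S_B,G\otimes\cL)\to R\Gamma_Y(S_B,\cL)\to R\Gamma_{Y^\circ}(C_B^\circ,\cL),
\]
the second term is thus $\geq\delta+1$ and the third is $\geq\delta$. So the first is $\geq\delta+1$. By Theorem~\ref{thm:vanishing}, $R\Gamma(S_B^\alpha,G\otimes\cL)\geq\delta$. Finally, the third term of \eqref{eq:triangle} for $S'=S_B^\alpha$ is $\geq\delta$ by induction. This proves \eqref{eq:goal}.
\end{proof}

\section{Connectivity of \texorpdfstring{$\fN_\alpha(n,d)$}{N(n,d)}}\label{sec:main}

By Theorems~\ref{thm:degenerate} and~\ref{thm:vanishing}, both restriction maps
\begin{equation}\label{eq:inject}
H^i(\fQ,\fN;\cL)\longrightarrow H^i(\fQ,\fN^\circ;\cL)\longrightarrow H^i(\fQ^\circ,\fN^\circ;\cL)
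\end{equation}
are injective for $i\leq\delta$. The last group is controlled by a codimension in a smooth stack. In rank two this falls short by one degree, and we deal with that case first.

\subsection{Isotropic line subbundles in rank two}
Let $n=2$ and $\delta=2e$, with $1\leq e\leq g-1$. For $l>d/2$, let $\Sigma_l\subset\fQ^\circ$ be the closure of the locus of pairs having an isotropic line subbundle $L$ of degree $l$. It is irreducible, because such pairs together with $L$ form a vector bundle over the irreducible stack of non-zero pairings $L\otimes(V/L)\to U$.

Apply Lemma~\ref{lem:count} to $C_B=\fQ$. It shows that $\codim\Sigma_l\geq e$. By the case $a=0$ of its proof, the rest of $\fQ^\circ\setminus\fN^\circ$ has codimension at least $g>e$.

\begin{proposition}\label{prop:ranktwo}
In this situation, $H^\delta(\fQ,\fN;\cL)=0$.
\end{proposition}

\begin{proof}
The image of a class $u$ under \eqref{eq:inject} is a locally finite sum $\sum u_l[\Sigma_l]$, where $u_l$ is a section of $\cL$ on a dense open part of $\Sigma_l$. Suppose that $u\neq0$, and take the least $l$ with $u_l\neq0$. Note that $\cL$ is pulled back from $\Pic(X)$ by the determinant.

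Choose a regular pair $Q$ of type $(1,d-l)$ with reduced divisor $D$. Then $\deg D>e$. Let $\Pi$ be the stack of regular pairs $W\in\fQ^\circ$ containing this fixed $Q$ as a subbundle. Put $\Lambda=\det W^{-1}\otimes U$ and $\eta=\det\gamma_W$. By Lemma~\ref{lem:cone}, $\Pi$ classifies the triples $(\Lambda,q,\eta)$ with
\[
q\in H^0(\Lambda|_D),\qquad0\neq\eta\in H^0(\Lambda^2),\qquad q^2+\eta|_D=0 .
\]
As in \cite{GO}, the discriminant maps $\fQ^\circ$ to
\[
\cP=\{(\Lambda,E)\in\Pic^e(X)\times\Sym^{2e}X : \Lambda^2\cong\mathcal O(E)\}.
\]
Let $h\colon\Pi\to\cP$ be the induced map, and let $\Delta=\{(\mathcal O(E'),2E')\}\cong\Sym^eX$.

An isotropic line in $W$ maps non-trivially to $W/Q$, so its degree is at most $l$. There is one of degree $l$ exactly when $(q,\eta)=(f|_D,-f^2)$ for some $f\in H^0(\Lambda)$. Hence $\Pi$ misses $\Sigma_{l'}$ for $l'>l$, and the preimage $\Sigma$ of $\Sigma_l$ is mapped isomorphically onto $\Delta$. The map $h$ is \'etale at a general point of $\Sigma$, and $\Sigma_l$ lies over $\Delta$. So $\Pi$ meets $\Sigma_l$ transversally there. It follows that $u$ restricts to $u_l[\Sigma]\in H^\delta(\Pi;\cL)$.

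This class extends over the whole cone, so it is pulled back from $\Bun_1$. Twisting by a line bundle $\xi$ of order two defines automorphisms $\tau$ of $\Pi$ and $\cP$. They cover an automorphism of $\Bun_1$ homotopic to the identity. Hence $u_l[\Sigma]$ is also supported on $\tau\Sigma$.

The map $h$ is a finite map of manifolds away from the locus $\{E\geq D\}$. That locus has codimension greater than $e$, so removing it does not change $H^\delta(\cP;\cL)$. Pushing forward, we find that $u_l[\Delta]\in H^\delta(\cP;\cL)$ is supported on $\tau\Delta$, for every $\xi$.

This last statement is invariant under deformation of $X$. So we may take $X$ to be hyperelliptic, with distinct Weierstrass points $w_1,w_2,\dots$. Put
\[
\Lambda_0=\mathcal O(w_1+\dots+w_e),\qquad\xi=\mathcal O(w_{e+1}-w_{e+2}).
\]
Since $e+1\leq g$, we have $h^0(\Lambda_0)=1$, $h^0(\Lambda_0\otimes\xi)=0$ and $|\Lambda_0^2|=|eg^1_2|\cong\mathbb P^e$. Thus $\{\Lambda_0\}\times|\Lambda_0^2|$ misses $\tau\Delta$ and meets $\Delta$ in one point.

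The intersection is transverse. Indeed, choose a coordinate at each $w_i$ which is odd under the hyperelliptic involution. The two nearby points of $E$ have sum zero on $|\Lambda_0^2|$ and discriminant zero on $\Delta$. Evaluating $u_l[\Delta]$ on this projective space therefore gives $u_l=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:twotwo}
If $n=\delta=2$, then $\pi_1\fN^\circ$ is solvable.
\end{lemma}

\begin{proof}
The stack $\mathfrak W=\fQ^\circ\setminus\bigcup_l\Sigma_l$ has the same fundamental group as $\fN^\circ$. Map it by the determinant to the stack of regular $U^2$-valued pairs of rank one, whose fundamental group is solvable. By the spectral correspondence \cite{BNR}, \cite[\S4]{GO}, the general fibre is a $\mu_2$-gerbe over the Prym variety of a ramified double cover. It is connected, with solvable fundamental group.

By \S\ref{sec:def}, the map is smooth at every pair whose form vanishes at no point of $X$. Each fibre contains such a pair. If the spectral curve is integral, take the direct image of a line bundle. Otherwise $(\Lambda,E)=(\mathcal O(x),2x)$ for some $x\in X$. In that case, take a hyperbolic pair $M_1\oplus M_2$ with $M_1\otimes M_2=U$ and $|\deg M_1-\deg M_2|\leq1$, and let $V$ be the kernel of a general map $M_1\oplus M_2\to\mathcal O_x$. Its isotropic lines $M_i(-x)$ have degree at most $d/2$. Nori's lemma now applies.
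\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $n\geq2$, $\delta=nd_U-2d>0$ and $\alpha\leq d/n$. Then $\fN_\alpha(n,d)\to\Bun(n,d)$ is $k$-connected, where $k=\min\{\delta,2(n-1)(g-1)+1\}$.
\end{theorem}

\begin{proof}
Let $c$ be the codimension of $\fQ^\circ\setminus\fN^\circ$ in $\fQ^\circ$. On this locus $V$ is not semistable, so Lemma~\ref{lem:count}, applied to $C_B=\fQ$, gives $2c\geq k$. The inequality is strict if $n\geq3$. It is also strict if $n=2$ and $\delta\geq2g$, because then $k$ is odd.

By \eqref{eq:inject}, and by Proposition~\ref{prop:ranktwo} in the remaining case, $\fN\to\fQ$ is homologically $k$-connected. This settles the case $k=1$.

Suppose that $k\geq2$. Then $\pi_1\fN^\circ\to\pi_1\fN$ is onto, by Theorem~\ref{thm:degenerate}. Unless $n=\delta=2$, we have $c\geq2$ and hence $\pi_1\fN^\circ=\pi_1\fQ^\circ$. So $\pi_1\fN$ is solvable, by Proposition~\ref{prop:solvable} and Lemma~\ref{lem:twotwo}. By \S\ref{sec:top}, the map $\fN\to\fQ\simeq\Bun(n,d)$ is $k$-connected.
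\end{proof}

\section{An application to the moduli spaces}\label{sec:app}

\subsection{Fundamental group and cohomology}

\begin{corollary}\label{cor:pi1}
Keep the hypotheses of Theorem~\ref{thm:main}.
\begin{enumerate}
\item The space $\cN_\alpha(n,d)$ is non-empty and connected. If $\delta\geq2$ and $\alpha<d/n$, then $\det\colon\cN_\alpha(n,d)\to\Pic^d(X)$ is an isomorphism on $\pi_1$.
\item For $i<k$, the group $H^i(\fN_\alpha(n,d);\Z)$ is free. Its rank is the coefficient of $t^i$ in
\[
\frac{\prod_{j=1}^n(1+t^{2j-1})^{2g}}{(1-t^{2n})\prod_{j=1}^{n-1}(1-t^{2j})^2}.
\]
If $\alpha<d/n$ and all $\alpha$-semistable pairs are stable, this is also the $i$-th Betti number of $\cN_\alpha(n,d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{AB}, $\Bun(n,d)$ is connected, has torsion free cohomology with the displayed Poincar\'e series, and $\det$ identifies its fundamental group with that of $\Pic^d(X)$. The space $\cN_\alpha(n,d)$ is a continuous image of $\fN$, hence non-empty and connected.

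For $\alpha<d/n$, the map $\fN\to\cN_\alpha(n,d)$ comes from a GIT quotient by a connected group. It is thus a topological quotient map with connected fibres, so connected coverings pull back to connected coverings. In
\[
\pi_1\fN\to\pi_1\cN_\alpha(n,d)\to\pi_1\Pic^d(X),
\]
the first map is therefore onto. The composite is bijective when $\delta\geq2$, which proves (1). For the last assertion of (2), a stack with finite stabilizers has the rational cohomology of its moduli space.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $f\colon\fN_\alpha(n,d)\to\Bun(n,d)$ be the forgetful map.
\begin{enumerate}
\item Suppose that $\delta\leq2g-2$, that $(n-1)d_U$ is even, and that $\alpha<d-(n-1)d_U/2$. Then $f$ is not $(\delta+1)$-connected. If $\delta=1$, then $\pi_1\cN_\alpha(n,d)$ is not abelian.
\item Suppose that $d\equiv\pm1\pmod n$ and that $\alpha$ is sufficiently close to $d/n$. Then $f$ is not $(2(n-1)(g-1)+2)$-connected.
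\end{enumerate}
\end{proposition}

\begin{proof}
(1) There is an everywhere non-degenerate pair $E_0$ of rank $n-1$ whose bundle is semistable. If $d_U$ is even, take a sum of square roots of $U$. If $n$ is odd, take a sum of copies of $p_*M$, where $p$ is an \'etale double cover and $M^2=p^*U$.

For a regular pair $L$ of rank one with $\delta(L)=\delta$, the pair $L\oplus E_0$ is $\alpha$-semistable. Indeed, its triple is a sum of semistable triples with $\Theta=0$. We obtain maps
\[
\fQ_1^\circ\to\fN\to\cP,
\]
where $\cP$ is the $2^{2g}$-fold cover of $\Sym^\delta X$ recording $\det V$ and the discriminant divisor. The composite identifies $\cP$ with the coarse space of $\fQ_1^\circ$.

Each non-trivial character of the covering group $J[2]$ occurs in $H^\delta(\cP;\mathbb Q)$ with multiplicity $\binom{2g-2}\delta>0$ \cite[\S7]{H}. On the other hand, classes from $\Bun(n,d)$ restrict on $\fQ_1^\circ$ to classes from $\Bun_1$, and these are $J[2]$-invariant. So $f^*$ is not onto in degree $\delta$. If $\delta=1$, then $\cP$ is a curve of genus at least two and is a retract of $\cN_\alpha(n,d)$.

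(2) For such $\alpha$, the map $f$ factors through the stack of semistable bundles \cite{O2}. The congruence provides a Harder--Narasimhan stratum in $\Bun(n,d)$ of codimension $c=(n-1)(g-1)+1$. The stratification is perfect \cite{AB}, so $f^*$ is not injective in degree $2c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, \emph{Geometry of Algebraic Curves, Vol.~I}, Springer, 1985.

\bibitem{AB} M. F. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem{BR} I. Biswas, S. Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs}, J. London Math. Soc. (2) \textbf{49} (1994), 219--231.

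\bibitem{Br} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003), 209--216.

\bibitem{BG} S. B. Bradlow, O. Garc\'ia-Prada, \emph{Stable triples, equivariant bundles and dimensional reduction}, Math. Ann. \textbf{304} (1996), 225--252.

\bibitem{BGG1} S. B. Bradlow, O. Garc\'ia-Prada, P. B. Gothen, \emph{Moduli spaces of holomorphic triples over compact Riemann surfaces}, Math. Ann. \textbf{328} (2004), 299--351.

\bibitem{BGG2} S. B. Bradlow, O. Garc\'ia-Prada, P. B. Gothen, \emph{Homotopy groups of moduli spaces of representations}, Topology \textbf{47} (2008), 203--224.

\bibitem{BGGH} S. B. Bradlow, O. Garc\'ia-Prada, P. B. Gothen, J. Heinloth, \emph{Irreducibility of moduli of semistable chains and applications to $\mathrm U(p,q)$-Higgs bundles}, arXiv:1703.06168.

\bibitem{DU} G. D. Daskalopoulos, K. K. Uhlenbeck, \emph{An application of transversality to the topology of the moduli space of stable bundles}, Topology \textbf{34} (1995), 203--215.

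\bibitem{FL} W. Fulton, R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. \textbf{146} (1981), 271--283.

\bibitem{GM} O. Garc\'ia-Prada, I. Mundet i Riera, \emph{Representations of the fundamental group of a closed oriented surface in $\mathrm{Sp}(4,\mathbb R)$}, Topology \textbf{43} (2004), 831--855.

\bibitem{GS} T. G\'omez, I. Sols, \emph{Stability of conic bundles}, Internat. J. Math. \textbf{11} (2000), 1027--1055.

\bibitem{GO} P. B. Gothen, A. G. Oliveira, \emph{Rank two quadratic pairs and surface group representations}, Geom. Dedicata \textbf{161} (2012), 335--375; arXiv:1106.1766.

\bibitem{H} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{MS} L. G. Maxim, J. Sch\"urmann, \emph{Constructible sheaf complexes in complex geometry and applications}, in: Handbook of Geometry and Topology of Singularities III, Springer, 2022; arXiv:2105.13069.

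\bibitem{No} B. Noohi, \emph{Homotopy types of topological stacks}, Adv. Math. \textbf{230} (2012), 2014--2047.

\bibitem{N} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem{O1} A. G. Oliveira, \emph{Torelli theorem for the moduli spaces of rank 2 quadratic pairs}, arXiv:1206.3876.

\bibitem{O2} A. G. Oliveira, \emph{Quadric bundles and their moduli spaces}, arXiv:1610.05568.

\bibitem{O3} A. G. Oliveira, \emph{Quadric bundles applied to non-maximal Higgs bundles}, arXiv:1608.00423.

\bibitem{Sch} A. H. W. Schmitt, \emph{A universal construction for moduli spaces of decorated vector bundles over curves}, Transform. Groups \textbf{9} (2004), 167--209.

\bibitem{V} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\end{thebibliography}

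\end{document}
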